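\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BT}{\mathcal{BT}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\sgn}{\mathrm{sgn}}
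\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\bsl}{\backslash}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Toric modular symbols]{Toric modular symbols and the homology
of an arithmetic quotient of a Bruhat-Tits building in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kondo and Yasuda showed that the top rational homology of an arithmetic
quotient of the Bruhat-Tits building of $\PGL_d$ in characteristic $p$ is
contained in the span of the modular symbols. We replace this inclusion by an
equality. We exhibit an explicit family of modular symbols, each nonzero member
of which is the class of a compact flat torus, and prove that the family spans
the homology.

The same holds for every simply connected, absolutely almost simple group whose
global and local ranks are equal and positive.

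With coefficients in $\Z[1/p]$, we show that the quotient of the homology by
these symbols is killed by an explicit product of Hecke operators, and that its
order can be arbitrarily large.
\end{abstract}

\section{Introduction}

We begin with the notation needed to state the results.
Let $F$ be the function field of a curve over a finite field of characteristic
$p$. Fix a place $\infty$, put $K=F_\infty$, and write $\A^\infty$ for the adeles
away from $\infty$. Let $d\ge 2$ and let $\BT$ be the Bruhat-Tits building of
$\PGL_d(K)$. As in \cite{KY1}, an arithmetic subgroup is a group
$\Gamma=\GL_d(F)\cap\bK$ with $\bK\subset\GL_d(\A^\infty)$ compact open.

A basis $v_1,\dots,v_d$ of $F^d$ determines an apartment of $\BT$. Its
fundamental class pushes forward to a Borel-Moore class
$\beta_{v_1,\dots,v_d}$ on $\Gamma\bsl\BT$, called a modular symbol.
Kondo and Yasuda \cite[Theorem 1]{KY1} proved that the image of the injection
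\begin{equation}\label{eq:can}
H_{d-1}(\Gamma\bsl\BT,\Q)\to H^\BM_{d-1}(\Gamma\bsl\BT,\Q)
\end{equation}
lies in the span of the modular symbols. In their later memoir \cite{KY2} they
proved that the modular symbols span the whole target. They also bounded,
independently of $\Gamma$, the exponent of the quotient of the integral
Borel-Moore homology by the modular symbols. Neither result says which
combinations of symbols make up the image of \eqref{eq:can}, which is the part
corresponding to cusp forms. Our first result does so.

For distinct $a_1,\dots,a_d\in F$ put
\[
E_a=F[x]\big/\big((x-a_1)\cdots(x-a_d)-1\big),\qquad \eps_i=x-a_i\in E_a^\times .
\]
By Lagrange interpolation, $\eps_1^{-1},\dots,\eps_d^{-1}$ is an $F$-basis of $E_a$.

\begin{thm}\label{thm:intro}
The image of \eqref{eq:can} is equal to the span of the modular symbols
\[
\beta_{j(\eps_1^{-1}),\dots,j(\eps_d^{-1})},
\]
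where $a$ runs over the $d$-tuples of distinct elements of $F$, and
$j:E_a\to F^d$ runs over the $F$-linear isomorphisms that carry multiplication
by each $\eps_i/\eps_k$ to an element of $\Gamma$.

If such a symbol is nonzero, then $E_a$ is a field in which $\infty$ splits
completely. The units $\eps_i/\eps_k$ then generate a group
$\Lambda\cong\Z^{d-1}$ of translations of an apartment $\cA'$, and the symbol is
the class of the compact torus $\Lambda\bsl\cA'$.
\end{thm}

For $d=2$ these symbols have the form $\beta_{v,\gamma v}$ with
$\gamma\in\Gamma$. The model for the theorem is thus Manin's result \cite{Manin}
that the paths from a cusp to its translates generate the homology of a modular
curve. For $d\ge3$ it is not evident that a single nonzero modular symbol can be
a compact cycle at all. The work of Ash and Rudolph \cite{AR} in higher rank
concerns homology relative to the boundary. For $\SL_d(\Z)$, Avramidi and Nguyen
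Phan \cite{AN} showed that flat tori give nonzero classes in congruence covers,
and Ash and Yasaki \cite{AY} studied, for $d=2,3$, the span of symbols built from
units of real quadratic fields.

Our second result treats other groups and integral coefficients. Let $G$ be a
simply connected, absolutely almost simple $F$-group with
$\rank_FG=\rank_KG=r\ge1$. Equality of the ranks is the condition under which
some apartment of the building $\BT$ of $G(K)$ comes from an $F$-split torus,
so that modular symbols are defined. The symbols in Theorem~\ref{thm:intro}
have an analogue for $G$, which we call toric symbols. Precise statements are
given in Theorem~\ref{thm:main} and Proposition~\ref{prop:example}.

\begin{thm}\label{thm:intro2}
Let $\Gamma\subset G(F)$ be an arithmetic subgroup and let $W$ be the relative Weyl group.
\begin{enumerate}
\item The toric symbols lie in $H_r(\Gamma\bsl\BT,\Z)$ and span
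$H_r(\Gamma\bsl\BT,\Q)$.
\item Let $S$ be a set of $|W|-1$ good places, with residue fields $k_v$, and let
$T_v$ be a Hecke operator at $v$ for each $v\in S$. The quotient of
$H_r(\Gamma\bsl\BT,\Z[1/p])$ by the toric symbols is killed by
\[
\prod_{v\in S}|G(k_v)|\,(T_v-\deg T_v).
\]
\item For $G=\SL_3$ and any $F$, the order of this quotient is unbounded as
$\Gamma$ varies, even among groups all of whose torsion is $p$-primary.
\end{enumerate}
\end{thm}

The proof has three ingredients. The first is a cocycle on the affine Weyl
group, depending polynomially on a parameter $a$. It produces $r$ commuting
elements whose homology class is a single modular symbol, and it expands that
symbol into $|W|$ terms. The second is that, at sufficiently small level, every
cycle is a combination of apartments that are close to a prescribed one at
finitely many places. For $\GL_d$ this is suggested by the symbols
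$\beta_{g_0v,\dots,g_{d-1}v}$ that occur in the proof in \cite{KY1}. The third is
to approximate $a$ independently at several places, so that the $|W|$ terms
combine into a product of Hecke operators. No compactification of the quotient is
needed.

The polynomials defining $E_a$ go back to Cassels \cite{Cassels}. Shapira
\cite{Shapira} built on that work to construct compact diagonal orbits that
accumulate only on a divergent one. The cocycle is an exponential solution of
the Yang-Baxter equation in the sense of Fomin and Kirillov \cite{FK}, and we
verify it by the familiar gauge transformation of a Lax matrix
(compare \cite{NY}). The finite group used for Theorem~\ref{thm:intro2}(3) is of
the kind introduced by Saltman \cite{Saltman} and Bogomolov \cite{Bogomolov}.

We do not determine the $p$-part of the integral quotient. We also prove nothing
when $\rank_FG<\rank_KG$, where there are no modular symbols of this kind.

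The sections are arranged as follows. Section~\ref{sec:buildings} recalls the
buildings, and Section~\ref{sec:cocycle} constructs the cocycle.
Section~\ref{sec:symbols} defines toric symbols and states
Theorem~\ref{thm:main}. In Section~\ref{sec:proof} we state
Propositions~\ref{prop:compare} and~\ref{prop:local}, deduce the theorem from
them, and then prove them. Theorem~\ref{thm:intro} is proved in
Section~\ref{sec:GL}, and Theorem~\ref{thm:intro2}(3) in Section~\ref{sec:example}.

\section{The Bruhat-Tits building and the Tits building}\label{sec:buildings}

We use \cite{AB} and \cite{Tits} as general references.

\subsection{Notation}
Let $G$ and $r$ be as above. Fix a maximal $F$-split torus $T$, and put
$V=X_*(T)\otimes\R$, with an inner product invariant under the Weyl group. The
non-multipliable roots of $T$ in $G$ form a reduced irreducible root system
$\Phi$ with the same Weyl group. By \cite[Th\'eor\`eme 7.2]{BoT}, $G$ contains a
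split semisimple $F$-subgroup $G_0$ with maximal torus $T$ and root system $\Phi$.
We write $G_0$ also for the corresponding Chevalley group scheme over $\Z$, and
$x_\alpha$ for its root homomorphisms.

Let $\alpha_1,\dots,\alpha_r$ be simple roots of $\Phi$, let $\alpha_0$ be the
lowest root, and put $x_i=x_{\alpha_i}$. Let $U$ be the unipotent radical of the
minimal parabolic subgroup of $G$ given by the positive roots.

\subsection{Apartments}
The building $\BT$ of $G(K)$ is a locally finite CAT(0) simplicial complex of
dimension $r$. The group $G(K)$ acts properly, preserves types, and is transitive
on chambers. Since $T$ is maximal split over $K$, it defines an apartment $\cA$,
on which $T(K)$ acts cocompactly. The apartments $g\cA$ with $g\in G(F)$ are
called rational.

The Tits building $\Delta$ of $G$ over $F$ has dimension $r-1$. It is the union
of the boundaries at infinity $g\Sigma$ of the rational apartments, where
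$\Sigma=\partial\cA$. We identify $\Sigma$ with the sphere of directions in $V$
so that the root group of $\alpha$ fixes $\{\alpha\ge0\}$. Let $c_+$ and $c_-$ be
the positive and negative chambers of $\Sigma$. In both buildings we orient
simplices by a fixed ordering of the types. Let $[\Sigma]$ be the fundamental
cycle of $\Sigma$ in which $c_-$ has coefficient $1$, and orient $\cA$ so that its
boundary is $[\Sigma]$.

Galleries of reduced type in a building are minimal. This gives the following
standard criterion, in which apartments are taken in the complete system.
\begin{itemize}
\item[$(*)$] A type-preserving simplicial map from a Coxeter complex to a building
of the same type is an isomorphism onto an apartment, provided that it sends
distinct adjacent chambers to distinct chambers.
\end{itemize}

\subsection{The Steinberg module}
By the Solomon-Tits theorem, $\Delta$ is $(r-2)$-connected. Put
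$\St=\widetilde H_{r-1}(\Delta,\Z)$. Let $C_\bullet$ be the augmented simplicial
chain complex of $\Delta$, with $C_{-1}=\Z$, extended by $C_r=\St$. It is a
resolution of $\Z$ by $G(F)$-modules. We need a form of the Solomon-Tits argument
that keeps track of the action of $U(F)$.

\begin{lem}\label{lem:kappa}
There are $U(F)$-equivariant maps $\kappa:C_i\to C_{i+1}$ with
$\partial\kappa+\kappa\partial=\mathrm{id}$, such that $\kappa(c_-)=[\Sigma]$ and
$\kappa(c)=0$ for the other chambers $c$ of $\Sigma$.
\end{lem}

\begin{proof}
For a simplex $\sigma$ of $\Sigma$, possibly empty, let $\Sigma(\sigma)$ be the
intersection of the half-apartments of $\Sigma$ containing $c_+$ and $\sigma$.
It increases with $\sigma$. If $\sigma\ne c_-$, it lies in a half-apartment, does
not contain $c_-$, and is contractible. By induction on the dimension, we can
therefore choose chains $\kappa(\sigma)$ in $\Sigma(\sigma)$ with
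$\partial\kappa(\sigma)=\sigma-\kappa(\partial\sigma)$ for $\dim\sigma<r-1$.
For a chamber $\sigma$ put $\kappa(\sigma)=\sigma-\kappa(\partial\sigma)\in\St$.
This is a top-dimensional cycle in $\Sigma(\sigma)$, so it is $0$ for
$\sigma\ne c_-$ and $[\Sigma]$ for $\sigma=c_-$.

By the Bruhat decomposition, every simplex of $\Delta$ is $u\sigma$ with
$u\in U(F)$ and a unique $\sigma$ in $\Sigma$. The stabilizer of $\sigma$ in $U(F)$
fixes $c_+$ and $\sigma$, hence their convex hull $\Sigma(\sigma)$.
So $\kappa(u\sigma)=u\kappa(\sigma)$ is well defined and has the stated properties.
\end{proof}

In particular, if $z(c)$ denotes the coefficient of the chamber $c$ in $z\in\St$, then
\begin{equation}\label{eq:ST}
z=\sum_{u\in U(F)}z(uc_-)\,u[\Sigma].
\end{equation}

Let $\Lambda\to G(F)$ be a group homomorphism. An equivariant chain map from a
free $\Z[\Lambda]$-resolution of $\Z$ to $C_\bullet$, lifting the identity of $\Z$,
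induces a map to the coinvariants
\[
\delta:H_r(\Lambda,\Z)\to\St_\Lambda .
\]
It is independent of the choices and natural in $\Lambda$.

\section{A cocycle on the affine Weyl group}\label{sec:cocycle}

\subsection{Definition}
Put
\[
D=\{y\in V\mid \alpha_i(y)\le1\text{ for }0\le i\le r\}.
\]
This is a simplex with $0$ in its interior, and it is similar to the fundamental
alcove of $\Phi$. Let $s_i$ be the reflection in the hyperplane $\alpha_i=1$. The
$s_i$ generate an affine Coxeter group $\Waff$ with strict fundamental domain $D$.
The stabilizer of $y\in D$ is generated by the $s_i$ with $\alpha_i(y)=1$. We have
$\Waff=L\rtimes W$, where $L\cong\Z^r$ is the group of translations and
$W=\langle s_1,\dots,s_r\rangle$ is a copy of the Weyl group. The group $\Waff$
acts on $\Phi$ through linear parts.

For a commutative ring $R$ put $\fa(R)=\Hom(\Z\Phi,R)$. If $R$ is a field, we call
$a\in\fa(R)$ regular when $a(\alpha)\ne0$ for all $\alpha\in\Phi$.

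\begin{lem}\label{lem:cocycle}
There is a unique map $n:\Waff\times\fa(R)\to G_0(R)$ such that
\[
n(1,a)=1,\qquad n(ws_i,a)=n(w,a)\,x_i\big(a(w\alpha_i)\big)\quad(0\le i\le r).
\]
It is polynomial in $a$, and it satisfies $n(w,0)=1$ and
$n(ww',a)=n(w,a)\,n(w',a\circ w)$.
\end{lem}

\begin{proof}
The recursion defines $n$ on words in the $s_i$, and the stated properties hold
for words. It remains to show that $n=1$ on the defining relators. For $s_i^2$ this
follows from $s_i\alpha_i=-\alpha_i$.

Consider a relator $(s_is_j)^m$ with $i\ne j$. Then $\alpha_i,\alpha_j$ are
linearly independent and $\alpha_i-\alpha_j$ is not a root. We have to prove a
polynomial identity over $\Z$, so we may assume that $R=\C$ and that $a$ is regular.
Regard $a$ as an element of the Cartan subalgebra. For $k=i,j$ let
$(e_k,h_k,f_k)$ be the $\mathfrak{sl}_2$-triple with $x_k(t)=\exp(te_k)$, and put
$f=f_i+f_j$. Since $[e_i,f_j]=[e_j,f_i]=0$,
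\[
\Ad(x_k(t))(a+f)=a+f+th_k-t\big(t+a(\alpha_k)\big)e_k .
\]
Taking $t=-a(\alpha_k)$ gives
$\Ad\big(x_k(a(\alpha_k))\big)^{-1}(a+f)=a\circ s_k+f$. By induction on the length,
$\Ad(n(w,a))^{-1}(a+f)=a\circ w+f$ for every word $w$ in $s_i,s_j$.

Thus the value of $n$ on the relator centralizes $a+f$. Some positive system
contains both $\alpha_i$ and $\alpha_j$. Hence this value is unipotent, and $a+f$
is conjugate to $a$. The centralizer of $a+f$ is therefore a torus, and the value
is $1$.
\end{proof}

Translations act trivially on $\Phi$, so
\[
\rho_a:L\to G_0(R),\qquad \rho_a(\lambda)=n(\lambda,a),
\]
is a homomorphism, and $n(\lambda w,a)=\rho_a(\lambda)n(w,a)$. For $w\in W$ the
element $n(w,a)$ is a product of positive root elements.

\subsection{The associated apartment}\label{sec:Sigmaa}
Let $a\in\fa(F)$ be regular. For $1\le i\le r$ and $t\ne0$, the chambers $c_-$ and
$x_i(t)c_-$ are distinct, and they share the panel of $c_-$ in the wall
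$\alpha_i=0$. By $(*)$, the chambers $n(w,a)c_-$ for $w\in W$ are the chambers of an
apartment $\Sigma_a$ of $\Delta$. Choose $g_a\in G(F)$ with $g_a\Sigma=\Sigma_a$ and
$g_ac_-=c_-$. Put $\cA_a=g_a\cA$ and $[\Sigma_a]=g_a[\Sigma]$. Then
$[\Sigma_a]=\sum_{w\in W}\sgn(w)\,n(w,a)c_-$, and \eqref{eq:ST} gives
\begin{equation}\label{eq:expand}
[\Sigma_a]=\sum_{w\in W}\sgn(w)\,n(w,a)[\Sigma].
\end{equation}

\begin{lem}\label{lem:torus}
Let $L$ act on $\Delta$ through $\rho_a$. Then $\delta$ sends a generator of
$H_r(L,\Z)$ to the class of $[\Sigma_a]$.
\end{lem}

\begin{proof}
The simplices $wD$ make $V$ a contractible free $L$-CW complex. For
$y\in\partial D$ let $[y]\in\Sigma$ be the direction of $y$. Define a map from the
$(r-1)$-skeleton of $V$ to $\Delta$ by
\[
wy\mapsto n(w,a)[y]\qquad(w\in\Waff,\ y\in\partial D).
\]
If $\alpha_i(y)=1$, then $x_i(F)$ fixes $[y]$. So the map is well defined and
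continuous, and it is $L$-equivariant. After an equivariant homotopy making it
cellular, it yields a chain map that computes $\delta$.

Orient $D$ so that $\partial D\to\Sigma$ has degree $1$. The chain map sends the
cell $w_*D$ to $n(w,a)[\Sigma]$. The fundamental cycle of $L\bsl V$ is
$\sum_{w\in W}\sgn(w)\,w_*D$, so the claim follows from \eqref{eq:expand}.
\end{proof}

\subsection{The cocycle over a finite field}

\begin{lem}\label{lem:finite}
For every sufficiently large finite field $k$ of characteristic $p$, there are
$a\in\fa(k)$ and a Borel $k$-subgroup $B$ of $G_0$ such that $\rho_a(L)\subset B(k)$
and $n(w,a)\notin B(k)$ for all $w\in W\setminus\{1\}$.
\end{lem}

\begin{proof}
The pairs $(a,B)$ with these properties are the points of a locally closed
subscheme of the product of $\fa$ and the flag variety over $\F_p$. We show that it
has a point over $F'=\F_p(t)((\varpi))$. Since $\F_p$ is algebraically closed in
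$F'$, the closure of that point is geometrically irreducible. The lemma then
follows from the Lang-Weil estimate \cite{LW}.

Take $a(\alpha_i)=t^i\varpi^{-1}$ for $1\le i\le r$. Roots are primitive in
$\Z\Phi$, so $a(\alpha)$ has valuation $-1$ for every $\alpha\in\Phi$. Identify $V$
with the standard apartment in the Bruhat-Tits building of $G_0(F')$. For $b$ of
valuation $-1$, the fixed set of $x_\alpha(b)$ in $V$ is $\{\alpha\ge1\}$. Hence
\[
\iota(wy)=n(w,a)y\qquad(w\in\Waff,\ y\in D)
\]
defines a map from $V$ to this building. It is simplicial and type-preserving,
because each $s_i$ is a reflection in a wall. Two adjacent alcoves of $V$ either lie
in the same $wD$, or are $wc$ and $ws_ic$ for an alcove $c\subset D$. In the second
case their images are $n(w,a)c$ and $n(w,a)x_i(b)c$ with $b$ of valuation $-1$, and
these are distinct. By $(*)$, $\iota$ is an isomorphism onto an apartment.

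The group $\rho_a(L)$ acts on $\iota(V)$ by translations. Choose a chamber at
infinity of $\iota(V)$. As $F'$ is complete, its stabilizer is $B(F')$ for a Borel
subgroup $B$, and $\rho_a(L)\subset B(F')$. A unipotent element of $B(F')$ fixes a
sector of $\iota(V)$ pointing to this chamber. It therefore preserves the fibres of
the corresponding retraction onto $\iota(V)$, and cannot move a point of $\iota(V)$
to another point of $\iota(V)$. For $w\in W\setminus\{1\}$, the unipotent element
$n(w,a)$ moves $\iota(0)$ to $\iota(w0)\ne\iota(0)$. So it is not in $B(F')$.
\end{proof}

\section{Arithmetic groups and modular symbols}\label{sec:symbols}

\subsection{Arithmetic groups}
An arithmetic subgroup of $G(F)$ is a group $\Gamma=G(F)\cap\bK$ with
$\bK\subset G(\A^\infty)$ compact open. It is discrete in $G(K)$, so the stabilizer
$\Gamma_e$ of a simplex $e$ of $\BT$ is finite. The quotient $\Gamma\bsl\BT$ is a
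locally finite simplicial complex in the generalized sense of \cite[Section 2]{KY1}.
Its Borel-Moore homology is the homology of the complex of possibly infinite
simplicial chains. Since there are no simplices of dimension $r+1$, the group $H_r$
is a subgroup of $H_r^\BM$, and both are torsion free.

We use two global results.
\begin{itemize}
\item Strong approximation \cite{Prasad}: as $G$ is isotropic, $G(F)$ is dense in
the group of adelic points away from any one place.
\item Harder's theorem \cite[Satz 2]{Harder}: the space
$H_r(\Gamma,\Q)=H_r(\Gamma\bsl\BT,\Q)$ is finite dimensional.
\end{itemize}

\subsection{Hecke operators}\label{sec:Hecke}

\subsubsection{}
To a cycle $\sum m_e\,e$ in $H_r(\Gamma\bsl\BT,\Q)$ we attach the $\Gamma$-invariant
function $\phi(e)=|\Gamma_e|\,m_e$ on the chambers of $\BT$. The cycle condition says
that $\phi$ is harmonic, that is, it sums to zero over the chambers containing any
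given panel. Let $\cH$ be the space of $\Q$-valued harmonic functions that are
invariant under, and finitely supported modulo, some arithmetic subgroup.

By strong approximation, the action of $G(F)$ on $\cH$ extends uniquely to a smooth
action of $G(\A^\infty)$, and $\cH^\bK=H_r(\Gamma\bsl\BT,\Q)$. Write
$e_\bK:\cH\to\cH^\bK$ for averaging over $\bK$. The integral homology consists of the
$\phi\in\cH^\bK$ with $\phi(e)\in|\Gamma_e|\Z$ for all $e$, so it increases as $\bK$
shrinks. The form
\[
\langle\phi,\psi\rangle=\mathrm{vol}(\bK)\sum_{e\bmod\Gamma}|\Gamma_e|^{-1}\phi(e)\psi(e)
\]
is independent of the choice of $\bK$ fixing $\phi$ and $\psi$. It is positive
definite and $G(\A^\infty)$-invariant.

Let $\Gamma'=G(F)\cap\bK'$, and let $\nu\in G(F)$ satisfy
$\nu\bK'\nu^{-1}\subset\bK$. Then $\nu$ induces a finite map
$\Gamma'\bsl\BT\to\Gamma\bsl\BT$. Counting the chambers in a fibre shows that the
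pushforward on $H_r$ is
\begin{equation}\label{eq:push}
\psi\mapsto\sum_{\gamma\in\Gamma/\nu\Gamma'\nu^{-1}}\gamma\nu\psi
=[\bK:\nu\bK'\nu^{-1}]\;e_\bK(\nu\psi).
\end{equation}
If $\bK'\subset\bK$, the index here equals $[\bK:\bK']$ by unimodularity.

\subsubsection{}
Fix a finite set $S_0$ of places containing $\infty$, such that outside $S_0$
\begin{itemize}
\item $G$ extends to a semisimple group scheme, and $G_0\subset G$ extends to a
closed immersion;
\item Lemma~\ref{lem:finite} holds for each residue field $k_v$.
\end{itemize}
This set does not depend on $\Gamma$. For $v\notin S_0$ put $\bK_v=G(\cO_v)$. It is a
maximal parahoric subgroup for the affine Tits system of $G(F_v)$, and hence a
maximal proper subgroup of $G(F_v)$. We call $v\notin S_0$ \emph{good} for $\Gamma$ if
$\bK_v\subset\bK$. All but finitely many places are good, and at a good place $\bK_v$
is a direct factor of $\bK$.

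For a good place $v$ and $y\in G(F_v)$, write
$\bK_vy\bK_v=\coprod_{j=1}^m y_j\bK_v$ and put
\[
\Theta_y\phi=\sum_{j=1}^m(y_j\phi-\phi)\qquad(\phi\in\cH^\bK).
\]
This is the Hecke operator of $y$ minus its degree. By \eqref{eq:push} it preserves
the integral homology.

\begin{lem}\label{lem:invertible}
If $y\notin\bK_v$, then $\Theta_y$ is bijective on $H_r(\Gamma\bsl\BT,\Q)$.
\end{lem}

\begin{proof}
By Harder's theorem it suffices to prove injectivity. If $\Theta_y\phi=0$, then
$\phi$ is the average of the vectors $y_j\phi$, which all have the same norm as
$\phi$. So $y\phi=\phi$, and $\phi$ is fixed by $\langle\bK_v,y\rangle=G(F_v)$. It is
then fixed by $G(F)\cap G(F_v)\bK$, which is dense in $G(K)$ by strong approximation.
Thus $\phi$ is constant, and a constant harmonic function is zero.
\end{proof}

\begin{lem}\label{lem:place}
For $v\notin S_0$ there are $a_v\in\fa(F_v)$ and $g_v\in G(F_v)$ such that
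\[
g_v\rho_{a_v}(L)g_v^{-1}\subset\bK_v,\qquad
g_v\,n(w,a_v)\,g_v^{-1}\notin\bK_v\quad\text{for all }w\in W\setminus\{1\}.
\]
\end{lem}

\begin{proof}
Write $\cO_v=k_v[[\varpi]]$ and take $(a_v,B)$ over $k_v$ as in
Lemma~\ref{lem:finite}. There is a cocharacter $\mu$ of $G_0$ over $k_v$ such that $B$
consists of the $x$ for which $\lim_{t\to0}\mu(t)x\mu(t)^{-1}$ exists. For
$x\in G_0(k_v)$, the limit exists exactly when $\mu(\varpi)x\mu(\varpi)^{-1}$ lies in
$G_0(\cO_v)=G_0(F_v)\cap\bK_v$. Take $g_v=\mu(\varpi)$.
\end{proof}

\subsection{Modular symbols}

\begin{lem}\label{lem:proper}
A bounded neighbourhood of a rational apartment contains only finitely many chambers
from each $\Gamma$-orbit.
\end{lem}

\begin{proof}
After conjugating $\Gamma$ we may assume that the apartment is $\cA$. If the claim
fails, there are elements $\gamma_m=t_mc_m$ of $\Gamma$, with $t_m\in T(K)$ unbounded
and $c_m$ in a compact subset of $G(K)$. Passing to a subsequence, we have
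$|\alpha(t_m)|\to\infty$ for some $\alpha\in\Phi$. Choose $u\ne1$ in
$\Gamma\cap x_\alpha(F)$. Then $t_m^{-1}ut_m\to1$, so $\gamma_m^{-1}u\gamma_m\to1$.
This contradicts the discreteness of $\Gamma$.
\end{proof}

The fundamental class of an oriented rational apartment therefore pushes forward to
$H_r^\BM(\Gamma\bsl\BT,\Z)$. Its image is the modular symbol of the apartment.

A \emph{toric symbol} for $\Gamma$ is the modular symbol of an apartment $h\cA_a$,
where $h\in G(F)$, the element $a\in\fa(F)$ is regular, and
\[
h\rho_a(L)h^{-1}\subset\Gamma .
\]
Let $\TS(\Gamma)$ be the subgroup generated by the toric symbols.

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $\Gamma\subset G(F)$ be an arithmetic subgroup.
\begin{enumerate}
\item The toric symbol of $(h,a)$ is the image of a generator of $H_r(L,\Z)$ under
$H_r(L,\Z)\to H_r(\Gamma,\Z)\to H_r(\Gamma\bsl\BT,\Z)$, where $L\to\Gamma$ is
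$h\rho_ah^{-1}$. If it is nonzero, then $\Lambda=h\rho_a(L)h^{-1}$ is free abelian of
rank $r$ and acts cocompactly by translations on an apartment $\cA'$. The symbol is
then the image of a fundamental class of $\Lambda\bsl\cA'$.
\item Let $S$ be a set of $|W|-1$ good places, let $y_v\in G(F_v)$ for $v\in S$, and
put $N=\prod_{v\in S}|G(k_v)|$. Then
\[
N\prod_{v\in S}\Theta_{y_v}\cdot H_r(\Gamma\bsl\BT,\Z[1/p])\subset\TS(\Gamma)[1/p].
\]
\item We have $\TS(\Gamma)\otimes\Q=H_r(\Gamma\bsl\BT,\Q)$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{}
We state two propositions, whose proofs are postponed to
Sections~\ref{sec:pfcompare} and~\ref{sec:pflocal}. For $\GL_d$, a map as in the first
one is constructed in \cite{KY2} by means of Harder-Narasimhan filtrations.

\begin{prop}\label{prop:compare}
There is a homomorphism $\beta_\Gamma:\St_\Gamma\to H_r^\BM(\Gamma\bsl\BT,\Z)$ sending
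$g[\Sigma]$ to the modular symbol of $g\cA$, for each $g\in G(F)$. The composite
$\beta_\Gamma\circ\delta$ is the canonical map
\[
H_r(\Gamma,\Z)\to H_r(\Gamma\bsl\BT,\Z)\subset H_r^\BM(\Gamma\bsl\BT,\Z).
\]
\end{prop}

For a finite set $S$ of places other than $\infty$, put $F_S=\prod_{v\in S}F_v$. We
regard $G(F_S)$ as a direct factor of $G(\A^\infty)$, and write $h_S$ for the component
of $h\in G(F)$ in it.

\begin{prop}\label{prop:local}
Let $\Omega\subset G(F_S)$ be a nonempty open set. There is a neighbourhood $\Omega_0$ of
$1$ in $G(F_S)$ with the following property. If $\Lambda\subset G(F)$ is a subgroup whose
image in $G(F_S)$ lies in $\Omega_0$, then $\delta(H_r(\Lambda,\Z))$ is contained in the
subgroup generated by the classes $h[\Sigma]$ with $h\in G(F)$ and $h_S\in\Omega$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
The first assertion follows from Lemma~\ref{lem:torus}, conjugated by $h$, and
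Proposition~\ref{prop:compare}. If the symbol is nonzero, then
$H_r(\Lambda,\Q)\ne0$, so $\rho_a$ is injective. The group $\Lambda$ acts properly on
$\BT$ by semisimple isometries. By the flat torus theorem \cite[II.7.1]{BH}, it acts
cocompactly by translations on an $r$-dimensional flat $\cA'$. Such a flat is an
apartment \cite[Theorem 11.53]{AB}. Finally, $\Lambda\bsl\cA'$ is a classifying space
for $\Lambda$, and its map to $\Gamma\bsl\BT$ induces the canonical map on homology.
\qed

\subsection{Proof of Theorem~\ref{thm:main}(2) and (3)}

\subsubsection{}
Write $\bK=\bK_S\times\bK^S$ with $\bK_S=\prod_{v\in S}\bK_v$. Let $\cM\subset\cH$ be the
union of the modules $H_r(\Gamma'\bsl\BT,\Z[1/p])$, where
$\Gamma'=G(F)\cap(\bK'_S\times\bK^S)$ and $\bK'_S$ runs over the compact open subgroups of
$G(F_S)$. It is stable under $G(F_S)$. Hence
\[
\cI=\{\xi\in\Z[G(F_S)]\mid N\,e_\bK(\xi\cM)\subset\TS(\Gamma)[1/p]\}
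\]
is a right ideal of the group ring. It contains $1-k$ for all $k\in\bK_S$.

\begin{lem}\label{lem:key}
Let $a\in\fa(F_S)$ and $g\in G(F_S)$ satisfy $g\rho_a(L)g^{-1}\subset\bK_S$. Then
\[
\sum_{w\in W}\sgn(w)\,g\,n(w,a)\in\cI .
\]
\end{lem}

\begin{proof}
Put $z_w=g\,n(w,a)\,g^{-1}$. As $\cI$ is a right ideal, it suffices to show that
$\xi=\sum_w\sgn(w)z_w$ lies in $\cI$. Let $\Omega$ be the set of $h\in G(F_S)$ such that
\begin{equation}\label{eq:open}
h\rho_a(L)h^{-1}\subset\bK,\qquad h\,n(w,a)\,h^{-1}\in\bK z_w\quad(w\in W).
\end{equation}
It contains $g$, and it is open because $L$ is finitely generated.

Let $\psi\in\cM$. Choose an open subgroup $\bK'_S$ of the kernel of
$\bK_S\to\prod_{v\in S}G(k_v)$, and put $\bK'=\bK'_S\times\bK^S$ and
$\Gamma'=G(F)\cap\bK'$. If $\bK'_S$ is small enough, then
$\psi\in H_r(\Gamma'\bsl\BT,\Z[1/p])$, we have $z_w\bK'z_w^{-1}\subset\bK$ for all $w$,
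and Proposition~\ref{prop:local} applies to $\Omega$ and $\Gamma'$. The group $\bK'_S$ is
pro-$p$, so the stabilizers in $\Gamma'$ are finite $p$-groups. Therefore $\psi$ comes
from $H_r(\Gamma',\Z[1/p])$. The two propositions give a finite sum
\[
\psi=\sum_h m_h\,\beta_{\Gamma'}(h[\Sigma]),\qquad
m_h\in\Z[1/p],\quad h\in G(F),\quad h_S\in\Omega .
\]
By strong approximation choose $\nu_w\in G(F)\cap\bK z_w$. Push this equality forward
along $\nu_w$ and take the alternating sum over $w$. By \eqref{eq:push},
\begin{equation}\label{eq:trace}
[\bK:\bK']\,e_\bK(\xi\psi)=\sum_h m_h\sum_{w\in W}\sgn(w)\,\beta_\Gamma(\nu_wh[\Sigma]).
\end{equation}

Fix one of these $h$. Regard $a$ as an element of $\fa(\A^\infty)$ that is zero outside
$S$. Since $n(w,0)=1$, the conditions \eqref{eq:open} hold in $G(\A^\infty)$ for the
rational element $h$. They are open conditions on $a\in\fa(\A^\infty)$, and the regular
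elements of $\fa(F)$ are dense in $\fa(\A^\infty)$. So they hold for some regular
$a'\in\fa(F)$. All the elements involved are now rational, and we obtain
\[
h\rho_{a'}(L)h^{-1}\subset\Gamma,\qquad h\,n(w,a')\in\Gamma\nu_wh\quad(w\in W).
\]
By \eqref{eq:expand}, the inner sum in \eqref{eq:trace} is the toric symbol
$\beta_\Gamma(h[\Sigma_{a'}])$. As $[\bK:\bK']$ is $N$ times a power of $p$, we conclude
that $\xi\in\cI$.
\end{proof}

\subsubsection{}
Fix a bijection $v\mapsto w_v$ from $S$ to $W\setminus\{1\}$. Take $a_v$ and $g_v$ from
Lemma~\ref{lem:place}, and put
\[
z_v(w)=g_v\,n(w,a_v)\,g_v^{-1},\qquad t_v=z_v(w_v)\notin\bK_v .
\]
Let $J\subset S$. We apply Lemma~\ref{lem:key} to the pair $(a,g)$ whose component at $v$
is $(a_v,g_v)$ for $v\in J$ and $(0,t_vg_v)$ for $v\notin J$. Multiplying the result on the
right by $\prod_v g_v^{-1}$ gives
\[
\sum_{w\in W}\sgn(w)\prod_{v\in J}z_v(w)\prod_{v\notin J}t_v\in\cI .
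\]
Sum over $J$ with the signs $(-1)^{|S\setminus J|}$. Elements at different places commute,
so
\[
\sum_{w\in W}\sgn(w)\prod_{v\in S}\big(z_v(w)-t_v\big)\in\cI .
\]
For $w\ne1$, the factor with $w_v=w$ vanishes. Only $w=1$ remains, and hence
\begin{equation}\label{eq:product}
\prod_{v\in S}(1-t_v)\in\cI .
\end{equation}

\subsubsection{}
Let $I_v$ be the augmentation ideal of $\Z[G(F_v)]$. Since $t_v$ and $\bK_v$ generate
$G(F_v)$, the right ideal $I_v$ is generated by $1-t_v$ and the elements $1-k$ with
$k\in\bK_v$. Together with \eqref{eq:product}, this shows that
$\prod_{v\in S}\xi_v\in\cI$ for all $\xi_v\in I_v$. On $\bK_v$-invariant vectors,
$\Theta_{y_v}$ is given by an element of $I_v$. This proves (2).

For (3), choose $y_v\notin\bK_v$ in (2) and apply Lemma~\ref{lem:invertible}. The opposite
inclusion is contained in (1). \qed

\subsection{Proof of Proposition~\ref{prop:compare}}\label{sec:pfcompare}
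We work with one chamber $e$ of $\Gamma\bsl\BT$ at a time. Collapsing the complement of its
interior to a base point $*$ gives a $\Gamma$-invariant map $q:\BT\to e/\partial e=S^r$.

Let $C\Delta=([0,\infty]\times\Delta)/(\{0\}\times\Delta)$ be the cone on $\Delta$, with the
CW topology, and identify $\Delta$ with $\{\infty\}\times\Delta$. Let $\ell_{x,\zeta}$ be
the geodesic ray from $x\in\BT$ to $\zeta\in\Delta$. Define a $\Gamma$-invariant map
\[
Q:\BT\times C\Delta\to S^r,\qquad
Q(x,t,\zeta)=\begin{cases}q(\ell_{x,\zeta}(t))&t<\infty,\\ *&t=\infty.\end{cases}
\]
Let $x$ vary in a bounded set and $\zeta$ in a simplex of $\Delta$. The rays
$\ell_{x,\zeta}$ then stay in a bounded neighbourhood of one rational apartment. By
Lemma~\ref{lem:proper}, $Q=*$ for all large $t$, uniformly in these $x$ and $\zeta$. Hence
$Q$ is continuous.

As $\BT$ and $C\Delta$ are contractible, $Q$ induces a $\Gamma$-invariant homomorphism
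\[
\beta_e:\St=H_r(\BT\times C\Delta,\BT\times\Delta;\Z)\to H_r(S^r,*;\Z)=\Z .
\]
For $x\in g\cA$, the rays from $x$ identify $\{x\}\times C(g\Sigma)$ with the closed ball
compactifying $g\cA$. So $\beta_e(g[\Sigma])$ is the coefficient of $e$ in the modular symbol
of $g\cA$. The classes $g[\Sigma]$ generate $\St$ by \eqref{eq:ST}. Therefore
$\beta_\Gamma=\sum_e\beta_e\,e$ takes values in the Borel-Moore cycles, and the first
assertion follows.

Let $E\Gamma$ be a contractible free $\Gamma$-CW complex. Choose an equivariant map
$f:E\Gamma\to\BT$. Since $\Delta$ is $(r-2)$-connected, there is an equivariant map
$\theta:E\Gamma\to C\Delta$ that sends the $(r-1)$-skeleton cellularly into $\Delta$. Let
$o$ be the constant map to the apex of the cone. The maps $(f,o)$ and $(f,\theta)$ are
equivariantly homotopic. Their composites with $Q$ therefore induce the same homomorphism
$H_r(\Gamma,\Z)\to H_r(S^r,\Z)$. For $(f,o)$ this homomorphism is the coefficient of $e$ in
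the canonical map. For $(f,\theta)$ it is $\beta_e\circ\delta$. \qed

\subsection{Proof of Proposition~\ref{prop:local}}\label{sec:pflocal}

\subsubsection{}
The simplices of $\Delta$ of a given type are the $F$-points of a flag variety. We give this
set, and also $G(F)$, the topology induced from the $F_S$-points. Consider a function of
$\bg=(g_0,\dots,g_m)\in G(F)^{m+1}$ with values in the simplicial chains of $\Delta$. We
call it \emph{tame} if, near $\mathbf 1=(1,\dots,1)$, it has the form
\begin{equation}\label{eq:tame}
\sum_k\pm\,\sigma_k(\bg),
\end{equation}
where the sum is finite and each $\sigma_k$ is a simplex-valued function continuous at
$\mathbf 1$.

Let $\sigma$ be a face of $c_-$, and let $U_\sigma\subset U$ be the unipotent radical of the
parabolic subgroup containing $T$ that is opposite to the stabilizer of $\sigma$. The map
$u\mapsto u\sigma$ is an open immersion of $U_\sigma$ into the flag variety. We call the
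simplices $u\sigma$ with $u\in U_\sigma(F)$ \emph{generic}. They form an open set, on which
$u$ depends continuously on the simplex, and $\kappa(u\sigma)=u\kappa(\sigma)$.

\subsubsection{}
We construct a $G(F)$-equivariant chain map $\theta$ from the standard resolution
$\Z[G(F)^{\bullet+1}]$ to $C_\bullet$, such that $\theta_m$ is tame for $m<r$. Let
$\theta_{-1}$ be the identity of $\Z$.

Suppose that $0\le m\le r$ and that $\theta_{m-1}$ has been constructed. The function
$g_0^{-1}\theta_{m-1}(\partial\bg)$ is tame, and its values are cycles. Write it in the form
\eqref{eq:tame}. Since $G(F)$ is Zariski dense in $G$, there is $b_m\in G(F)$ such that all
the simplices $b_m^{-1}\sigma_k(\mathbf 1)$ are generic. For every $\bg$ put
\[
\theta_m(\bg)=g_0b_m\,\kappa\big(b_m^{-1}g_0^{-1}\theta_{m-1}(\partial\bg)\big).
\]
This is equivariant, and $\partial\theta_m=\theta_{m-1}\partial$ by Lemma~\ref{lem:kappa}.

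For $\bg$ near $\mathbf 1$ we have $b_m^{-1}\sigma_k(\bg)=u_k(\bg)\tau_k$, where $\tau_k$ is a
fixed face of $c_-$ and $u_k(\bg)\in U(F)$ is continuous at $\mathbf 1$. Hence
\[
\theta_m(\bg)=\sum_k\pm\,g_0b_m\,u_k(\bg)\,\kappa(\tau_k).
\]
For $m<r$ this is tame. For $m=r$ each $\tau_k$ is $c_-$, and so
\begin{equation}\label{eq:top}
\theta_r(\bg)=\sum_k\pm\,g_0b_r\,u_k(\bg)[\Sigma]\qquad\text{near }\mathbf 1 .
\end{equation}
We set $\theta_m=0$ for $m>r$. This gives a chain map because $C_r\to C_{r-1}$ is injective.

\subsubsection{}
Choose $h_0\in G(F)$ with $(h_0)_S\in\Omega$. Let $\mu$ be a strictly dominant cocharacter of
$T$, and put $s=\mu(t)$ with $t\in F^\times$ very small at every place of $S$. Conjugation by
$s$ contracts $U(F_S)$. So we may assume that the finitely many elements
$h_0\,s\,u_k(\mathbf 1)\,s^{-1}$ all have their $S$-component in $\Omega$.

Put $b=h_0sb_r^{-1}$ and $\theta'(\bg)=b\,\theta(b^{-1}\bg b)$. This is again an equivariant
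chain map lifting the identity. Since $s$ fixes $[\Sigma]$, \eqref{eq:top} gives
\[
\theta'_r(\bg)=\sum_k\pm\,\big(g_0h_0\,s\,u_k(b^{-1}\bg b)\,s^{-1}\big)[\Sigma]
\qquad\text{near }\mathbf 1 .
\]
The elements in parentheses have their $S$-component in $\Omega$ as soon as all the $(g_i)_S$
lie in a small enough neighbourhood $\Omega_0$ of $1$. For $\Lambda$ as in the proposition, we
compute $\delta$ by restricting $\theta'$ to $\Z[\Lambda^{\bullet+1}]$, and the claim follows.
\qed

\section{The case of $\GL_d$}\label{sec:GL}

\subsection{}
Take $G=G_0=\SL_d$, acting on column vectors, with $x_i(t)=1+tE_{i,i+1}$ and indices modulo
$d$. For distinct $a_1,\dots,a_d\in F$, the rule $a(\alpha_i)=a_i-a_{i+1}$ defines a regular
element of $\fa(F)$, and every regular element arises in this way. Identify $E_a$ with $F^d$
by the basis $b_m=\eps_1\cdots\eps_{m-1}$, $1\le m\le d$. Since $\eps_1\cdots\eps_d=1$, we have
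$b_{m+1}=\eps_mb_m$ for all $m$ modulo $d$.

\begin{lem}\label{lem:GL}
The group $\rho_a(L)$ is generated by the multiplications by the $\eps_i/\eps_k$. The apartment
$\cA_a$ is the apartment of the basis $\eps_1^{-1},\dots,\eps_d^{-1}$.
\end{lem}

\begin{proof}
View $\Waff$ as the group of permutations $w$ of $\Z$ with $w(k+d)=w(k)+d$ and
$\sum_{k=1}^d(w(k)-k)=0$. Put
\[
b_m^w=b_m\prod_{k\in w(\Z_{<m})\setminus\Z_{<m}}\eps_k
\prod_{k\in\Z_{<m}\setminus w(\Z_{<m})}\eps_k^{-1},
\]
so that $b^w_{m+1}=\eps_{w(m)}b_m^w$. Replacing $w$ by $ws_i$ changes only the vectors $b^w_m$
with $m\equiv i+1$ modulo $d$, and
\[
b_{i+1}^{ws_i}=\eps_{w(i+1)}b_i^w=b^w_{i+1}+(a_{w(i)}-a_{w(i+1)})\,b_i^w .
\]
This is the recursion of Lemma~\ref{lem:cocycle}. Hence $n(w,a)b_m=b_m^w$.

The elements of $L$ are given by $k\mapsto k+d\lambda_k$ for $1\le k\le d$, with
$\sum\lambda_k=0$. Such an element acts as multiplication by $\prod_k\eps_k^{\lambda_k}$. The line
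in the flag $c_-$ is $Fb_d$, and $n(w,a)b_d=\eps_{w(d)}^{-1}$ for $w\in W$. So the lines among the
vertices of $\Sigma_a$ are the $F\eps_i^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro}}
Let $\Gamma\subset\GL_d(F)$ be arithmetic. The determinants of its elements are constants. So
$\Gamma$ preserves types, and $\Gamma^1=\Gamma\cap\SL_d(F)$ has finite index in $\Gamma$. The
pushforward from $\Gamma^1\bsl\BT$ to $\Gamma\bsl\BT$ is surjective on rational homology and
takes modular symbols to modular symbols. By Theorem~\ref{thm:main}(3) and Lemma~\ref{lem:GL},
the image of \eqref{eq:can} is contained in the span of the stated symbols.

Conversely, let $(a,j)$ be as in the theorem. Using the identification $E_a=F^d$ above, regard
$j$ as an element of $\GL_d(F)$, and apply Theorem~\ref{thm:main}(1) to $j^{-1}\Gamma^1j$. It
shows that the symbol lies in the image of \eqref{eq:can} and, if nonzero, is the class of a
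torus $\Lambda\bsl\cA'$.

In the latter case, $\Lambda$ is diagonal in a basis of $K^d$ defining $\cA'$, and it acts there by
$d$ distinct characters. Its $K$-span is thus the algebra of diagonal matrices, and comparing
dimensions gives $E_a\otimes_FK\cong K^d$. So $E_a$ is a product of, say, $m$ separable field
extensions in which $\infty$ splits completely. The elements of $\Lambda$ are units outside
$\infty$. By the unit theorem, $d-1=\rank\,\Lambda\le d-m$. Hence $m=1$. \qed

\section{The integral homology of an arithmetic quotient}\label{sec:example}

We show that Theorem~\ref{thm:main}(3) has no analogue over $\Z[1/p]$, even if all classes of
abelian subgroups are allowed. Put $\ell=2$ if $p$ is odd and $\ell=3$ if $p=2$.

\begin{prop}\label{prop:example}
For every $m\ge1$ there is an arithmetic subgroup $\Gamma\subset\SL_3(F)$, all of whose torsion is
$p$-primary, with the following property. The images of $H_2(\Z^2,\Z[1/p])$ under all homomorphisms
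$\Z^2\to\Gamma$ generate a submodule of index at least $\ell^m$ in $H_2(\Gamma\bsl\BT,\Z[1/p])$.
\end{prop}

\begin{proof}
Let $P_0$ be the dihedral group of order $8$ if $\ell=2$, and the Heisenberg group of order $27$ if
$\ell=3$. It embeds in $\SL_3(k_v)$ whenever $k_v$ contains a primitive $\ell$-th root of unity, hence
for infinitely many $v$. Its quotient by the centre is $\F_\ell^2$, and the commutator identifies
$\bigwedge^2\F_\ell^2$ with the centre.

Let $Y=\F_\ell^4$ be a symplectic space, the orthogonal sum of hyperbolic planes with symplectic
bases $e_1,e_2$ and $e_3,e_4$. Put $\eta=e_1\wedge e_2+e_3\wedge e_4$. Let
$\varphi_1,\dots,\varphi_n$ be the surjections $Y\to\F_\ell^2$ with Lagrangian kernel. Each
$\bigwedge^2\varphi_j$ kills $\eta$. Every plane in $Y$ has a Lagrangian complement. This is standard
for a Lagrangian plane, and for a nondegenerate plane $\Pi$ one takes the graph of an isomorphism
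$\Pi^\perp\to\Pi$ that negates the form. Thus every plane is mapped isomorphically by some $\varphi_j$.

Let $P\subset P_0^n$ be the inverse image of
$(\varphi_1,\dots,\varphi_n)(Y)\cong Y$. Two commuting elements of $P$ have linearly dependent images
in $Y$. Hence every homomorphism $\Z^2\to P$ induces the zero map to $H_2(Y,\Z)=\bigwedge^2Y$. On the
other hand, lifts $\tilde e_i\in P$ of the $e_i$ satisfy
$[\tilde e_1,\tilde e_2][\tilde e_3,\tilde e_4]=1$. This relation defines a class in $H_2(P,\Z)$,
carried by a surface of genus two, whose image is $\eta\ne0$.

Let $A\subset F$ be the ring of functions regular outside $\infty$. Choose distinct primes
$v_0,\dots,v_{mn}$ of $A$ with $P_0\subset\SL_3(k_{v_j})$. Let $\Gamma$ be the inverse image of
$1\times P^m$ under the surjection $\SL_3(A)\to\prod_j\SL_3(k_{v_j})$. Since $\Gamma$ is trivial modulo
$v_0$, its torsion is $p$-primary, and
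\[
H_2(\Gamma\bsl\BT,\Z[1/p])=H_2(\Gamma,\Z[1/p]).
\]
The kernel $\Gamma_0$ of $\Gamma\to P^m$ is a principal congruence subgroup. By
\cite[Corollary 4.3]{BMS}, it is generated by conjugates of elementary matrices, which have order $p$.
So $H_1(\Gamma_0,\Z[1/p])=0$, and the five-term exact sequence shows that
$H_2(\Gamma,\Z[1/p])\to H_2(P^m,\Z[1/p])$ is surjective. The composite of this map with the projection
to $(\bigwedge^2Y)^{\oplus m}$ kills all classes coming from $\Z^2$, and its image contains
$(\F_\ell\,\eta)^{\oplus m}$.
\end{proof}

By Theorem~\ref{thm:main}(1), the toric symbols lie in the submodule considered in
Proposition~\ref{prop:example}. This completes the proof of Theorem~\ref{thm:intro2}.

\end{document}
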